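\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bV}{\mathbf V}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\D}{\xrightarrow{\mathcal D}}
\newcommand{\Pto}{\xrightarrow{\mathbb P}}
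\newcommand{\Op}{\mathrm O_{\mathbb P}}
\newcommand{\op}{\mathrm o_{\mathbb P}}

\title{Rate-optimal intercept estimation and inference\\ for unit-root INAR($p$) processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{LI} estimated the innovation mean of a unit-root INAR(2) process at rate
$\sqrt{\log n}$, using inverse-time weights and eight moments. We derive the
joint limit of the state-weighted least-squares estimator for primitive
unit-root INAR($p$) processes of every order $p\geq2$, using two moments. If
$\delta$ is the dimension of the limiting squared-Bessel process, the intercept
converges at rate $n^{(2-\delta)/4}$ for $\delta<2$, at rate $\log n$ for
$\delta=2$, and at rate $\sqrt{\log n}$ for $\delta>2$. In the last case, for
$p=2$, the inverse-time variance is multiplied by $1-2/\delta$. The coefficients
of the lagged differences have Gaussian limits. When all thinning probabilities
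are positive, we prove that no estimator improves on any of the three rates in
the local minimax sense, and that the variance for $\delta>2$ is the efficiency
bound. We also give a confidence interval that does not require the regime to be
known.
\end{abstract}

\section{Introduction}

Persistent count series, such as annual numbers of recorded disasters, are often
poorly described by models with a fixed mean. Integer-valued autoregressions
with a unit root are one alternative. Their scaling limit is known for every
order \citep{BIP11}, but estimation is less well understood. At order two,
\citet{BIP14} found that ordinary least squares fails to estimate the intercept
consistently.

We study the INAR($p$) model
\[
X_k=\alpha_1\circ X_{k-1}+\dots+\alpha_p\circ X_{k-p}+\varepsilon_k,
\qquad \varrho:=\alpha_1+\dots+\alpha_p=1,\qquad p\geq2 .
\]
The innovations $\varepsilon_k$ are i.i.d.\ on $\mathbb Z_+$ with mean $\mu>0$.
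Each binomial thinning $\circ$ uses its own Bernoulli variables, independent of
everything else. The expected count grows with asymptotic slope $g:=\mu/m$, where
$m:=\sum_i i\alpha_i$, so long-range forecasts depend directly on $\mu$.

Two recent papers are closest to this one. For $p=2$, \citet{LI} (henceforth LI)
showed that weighted least squares (WLS) with inverse-time weights estimates
$\mu$ at rate $\sqrt{\log n}$. For single-type critical Galton--Watson processes
with immigration, \citet{Lu} used the state weights of \citet{WW}, whose
intercept limit covered only the transient case. He found a polynomial rate with
a Mittag--Leffler mixed normal limit under strict recurrence, and the rate
$\log n$ with a reflected-Brownian limit at the boundary. The weighting idea and
the form of our three intercept limits are due to Wei and Winnicki and to Lu.
Their results do not cover INAR(2), and LI propose that extension as further
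work.

We carry out the extension for every order, and go further in three respects.
First, we obtain the joint limit of all coefficients assuming only a finite
innovation variance. Under recurrence, the intercept is linked to the persistence
estimator through the local time at zero of the limiting diffusion. Second, we
prove lower bounds that apply to all estimators, whereas the comparisons in
\citet{Lu} are between weighting schemes. Third, we construct one interval that
has the correct limiting coverage in all three regimes.

Likelihood expansions related to our lower bounds are known for null recurrent
birth-and-death processes \citep{Hop} and for the Cox--Ingersoll--Ross diffusion
\citep{Ove,BKT}. \citet{DAW} treat efficiency in stationary INAR($p$) models, and
we borrow their representation of scores as conditional expectations. Our
occupation estimates use Lyapunov functions in the manner of \citet{Lam}; see
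\citet{Adam} for multitype recurrence criteria of this kind.

Section~2 presents the estimators and their limits, Section~3 the lower bounds,
and Section~4 the interval. Section~5 lists what remains open. The proofs are in
the Appendix.

\section{State-weighted least-squares estimation}

The following assumptions are in force throughout. The initial values
$X_0,\dots,X_{1-p}$ are fixed, $\E(\varepsilon_1^2)<\infty$, $\varrho=1$, and the
model is primitive: $\alpha_p>0$ and $\gcd\{i:\alpha_i>0\}=1$. In particular,
every $\alpha_i$ is less than one. For $p=2$ this is the model of LI with a
weaker moment condition.

Let $(\F_k)$ be the natural filtration, $V_k:=X_k-X_{k-1}$,
$\beta_j:=\sum_{i>j}\alpha_i$, and
\[
\beta:=(\beta_1,\dots,\beta_{p-1})\tr,\qquad
\bX_k:=(X_k,\dots,X_{k-p+1})\tr,\qquad
\bV_k:=(V_k,\dots,V_{k-p+2})\tr .
\]
Then $m=1+\beta_1+\dots+\beta_{p-1}$ and
\[
X_k=\varrho X_{k-1}-\beta\tr\bV_{k-1}+\mu+M_k .
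\]
Here $M_k$ is a martingale difference with conditional variance
$\sigma^2(\bX_{k-1})$, where
\[
\sigma^2(x):=v(x)+\Var(\varepsilon_1),\qquad
v(x):=\sum_{i=1}^p\alpha_i(1-\alpha_i)x_i .
\]

\subsection{The unrestricted estimator}

Fix $\ell>0$ and positive numbers $a_1,\dots,a_p$ with sum one, for example
$\ell=1$ and $a_i=1/p$. Put $w(x):=(\ell+\sum_ia_ix_i)^{-1}$,
$w_k:=w(\bX_{k-1})$ and $H_n:=\sum_{k=1}^nw_k$. The estimator is
\begin{equation}
(\widetilde\varrho_n,\widetilde\beta_n,\widetilde\mu_n)
:=\arg\min_{(\varrho,\beta,\mu)\in\R^{p+1}}
\sum_{k=1}^nw_k\bigl(X_k-\varrho X_{k-1}+\beta\tr\bV_{k-1}-\mu\bigr)^2 .
\label{eq:wls}
\end{equation}

To describe its limit, set
\[
s^2:=\sum_{i=1}^p\alpha_i(1-\alpha_i),\qquad
\delta:=\frac{4\mu m}{s^2},\qquad
\sigma_\mu^2:=\frac{s^2\mu}m .
\]
The scaling limit found by \citet{BIP11} is the solution of
\begin{equation}
d\cX_t=\frac\mu m\,dt+\frac sm\sqrt{\cX_t}\,dW_t,\qquad \cX_0=0,
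\label{eq:sde}
\end{equation}
a multiple of a squared-Bessel process of dimension $\delta$. As in LI, the cases
$\delta>2$, $\delta=2$ and $\delta<2$ are called transient, boundary and
recurrent. The intercept will converge at rate $\sqrt{c_n}$, where
\[
c_n:=\log n\quad(\delta>2),\qquad
c_n:=(\log n)^2\quad(\delta=2),\qquad
c_n:=n^{1-\delta/2}\quad(\delta<2).
\]

Let $\Phi$ be the companion matrix with first row $-\beta\tr$, and let
$\be:=(1,0,\dots,0)\tr\in\R^{p-1}$. We have
$(1-z)(1+\sum_{j\geq1}\beta_jz^j)=1-\sum_i\alpha_iz^i$. By primitivity, the only
zero of the right side in the closed unit disc is the simple zero $z=1$. Hence
$\Phi$ has spectral radius below one. The matrix
\[
\Gamma:=\sum_{j\geq0}\Phi^j\be\be\tr(\Phi\tr)^j
\]
is positive definite, because $\be,\Phi\be,\dots,\Phi^{p-2}\be$ span $\R^{p-1}$.

For $\delta<2$ we also need the local time
\[
L:=\lim_{\zeta\downarrow0}\zeta^{-\delta/2}\int_0^1\one\{\cX_t\leq\zeta\}\,dt .
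\]
It is almost surely positive and, up to a constant factor, has the
Mittag--Leffler law of index $1-\delta/2$ \citep{MO,DRVY}.

\begin{proposition}[Occupation limit under recurrence]\label{prop:local}
Let $\delta<2$. The chain $(\bX_k)$ has an invariant measure $\pi$, with
$\pi\{0\}>0$, such that
\[
c_n^{-1}\sum_{k<n}\phi(\bX_k)\D\pi(\phi)L
\]
for every $\pi$-integrable $\phi$. The functions $w$ and $w^2\sigma^2$ are
$\pi$-integrable.
\end{proposition}

The normalization of $\pi$ is given in \eqref{eq:pi}. Finally, for a standard
Wiener process $B$, let
\[
T:=\inf\Bigl\{t\geq0:B_t-\min_{r\leq t}B_r=1\Bigr\}.
\]

\begin{theorem}\label{thm:main}
The minimizer in \eqref{eq:wls} is unique with probability tending to one, and
\[
\begin{pmatrix}
n(\widetilde\varrho_n-1)\\[1mm]
\sqrt n\,(\widetilde\beta_n-\beta)\\[1mm]
\sqrt{c_n}\,(\widetilde\mu_n-\mu)
\end{pmatrix}
\D
\begin{pmatrix}\Psi\\[1mm]\Xi\\[1mm]\Upsilon\end{pmatrix},
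\qquad
\Psi:=\frac{m\cX_1-\mu}{\int_0^1\cX_t\,dt},\qquad
\Xi\sim\mathcal N(0,\Gamma^{-1}),
\]
where
\[
\Upsilon:=
\begin{cases}
\sigma_\mu\sqrt{1-2/\delta}\;Z,&\delta>2,\\[1mm]
2\mu B_T/T,&\delta=2,\\[1mm]
\dfrac{\sqrt{\pi(w^2\sigma^2)}}{\pi(w)}\,\dfrac Z{\sqrt L},&\delta<2 .
\end{cases}
\]
The variable $Z$ is standard normal, and $\cX$, $\Xi$, $Z$ and $B$ are mutually
independent.
\end{theorem}

\subsection{The constrained estimator}

Let $(\widetilde\beta_n^c,\widetilde\mu_n^c)$ minimize the criterion in
\eqref{eq:wls} with $\varrho$ held at one.

\begin{theorem}[Equivalence of the two fits]\label{thm:constrained}
We have $\widetilde\beta_n^c-\widetilde\beta_n=\op(n^{-1/2})$ and
$\widetilde\mu_n^c-\widetilde\mu_n=\op(c_n^{-1/2})$.
\end{theorem}

\subsection{Comparison of state and inverse-time weighting}

For $p=2$, our $\delta$ and $\sigma_\mu^2$ agree with those of LI, and
$\Gamma^{-1}=1-\beta^2$. Table~\ref{tab:comparison} compares the two main
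theorems. By the Cauchy--Schwarz inequality, the factor
\[
\mathcal R:=\int_0^1(\cX_t/t)^2\,dt\Big/\Bigl(\int_0^1\cX_t/t\,dt\Bigr)^2
\]
exceeds one almost surely. State weighting therefore strictly improves the
estimation of both $\mu$ and $\beta$ at every parameter value. Both methods
estimate $\varrho$ at rate $n$. In the design that LI calibrate to flood counts,
$\delta\approx0.25$, and the intercept rate rises from $\sqrt{\log n}$ to about
$n^{0.44}$.

\begin{table}[ht]
\centering\small
\caption{The two weighting schemes for unit-root INAR(2).}
\label{tab:comparison}
\begin{tabular}{lll}
\toprule
& LI, Theorem 1 & Theorem~\ref{thm:main}\\
\midrule
Innovation moments required & $8$ & $2$\\
Rate for $\mu$, $\delta<2$ & $\sqrt{\log n}$ & $n^{(2-\delta)/4}$\\
Rate for $\mu$, $\delta=2$ & $\sqrt{\log n}$ & $\log n$\\
Limiting variance for $\mu$, $\delta>2$ & $\sigma_\mu^2$ & $(1-2/\delta)\sigma_\mu^2$\\
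Limiting variance for $\beta$, given $\cX$ & $(1-\beta^2)\mathcal R$ & $1-\beta^2$\\
\bottomrule
\end{tabular}
\end{table}

\section{Lower bounds for intercept estimation}

We now show that the intercept rates cannot be improved, even if the $\alpha_i$
are known and the innovation law is known up to its mean.

Let $q_0$ be the probability mass function of $\varepsilon_1$. A family
$(q_t)_{|t|<t_0}$ of mass functions is called \emph{regular} if $q_t$ has mean
$\mu+t$ and $q_t=(1+t\psi_t)q_0$, where
\[
\psi_t\to\psi_0\ \text{pointwise as }t\to0,\qquad
|\psi_t|\leq\bar\psi,\qquad
\E\{(1+\varepsilon_1^2)\bar\psi(\varepsilon_1)^2\}<\infty .
\]
For small $t_0$, the Poisson family is regular, as is the negative binomial
family with fixed shape. Every nondegenerate $q_0$ belongs to a regular family,
obtained by moving mass between two points of its support.

For $\tau\in\R$, let $\PP_{n,\tau}$ be the law of $(X_1,\dots,X_n)$ with
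innovation law $q_{\tau/\sqrt{c_n}}$, and put $\mu_{n,\tau}:=\mu+\tau/\sqrt{c_n}$.

\begin{theorem}[Optimal rates and efficiency]\label{thm:lower}
Suppose that every $\alpha_i$ is positive, as is automatic for $p=2$, and let
$(q_t)$ be regular.
\begin{enumerate}
\item[(i)] For each $\tau$, the sequences $\PP_{n,\tau}$ and $\PP_{n,0}$ are
mutually contiguous. Under $\PP_{n,0}$,
\[
\log\frac{d\PP_{n,\tau}}{d\PP_{n,0}}=\tau\,\cU_n-\frac{\tau^2}2\cI_n+\op(1),
\qquad(\cU_n,\cI_n)\D(\cU,\cI),
\]
where $(\cU_n,\cI_n)$ does not depend on $\tau$ and $0<\cI<\infty$ almost surely.
If $\delta\geq2$, then $\sqrt{c_n}(\widetilde\mu_n-\mu)=\cU_n/\cI_n+\op(1)$.

\item[(ii)] The error $\sqrt{c_n}(\widetilde\mu_n-\mu_{n,\tau})$ is tight under
$\PP_{n,\tau}$. Conversely, for any estimators $\widehat\mu_n$ and any
$\tau\neq0$,
\[
\liminf_{n\to\infty}\max_{\tau'\in\{0,\tau\}}
\PP_{n,\tau'}\Bigl\{\sqrt{c_n}\,|\widehat\mu_n-\mu_{n,\tau'}|\geq\frac{|\tau|}2\Bigr\}
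\geq\frac12\E\min\bigl(1,e^{\tau\cU-\tau^2\cI/2}\bigr).
\]
The right side is positive and tends to $1/2$ as $\tau\to0$.

\item[(iii)] Let $\delta>2$, and let $l\geq0$ be bounded, continuous and
nondecreasing on $[0,\infty)$. For any estimators $\widehat\mu_n$,
\[
\sup_{F\subset\R\text{ finite}}\liminf_{n\to\infty}\max_{\tau\in F}
\E_{n,\tau}\,l\bigl(\sqrt{\log n}\,|\widehat\mu_n-\mu_{n,\tau}|\bigr)
\geq\E\,l(|\Upsilon|).
\]
Equality holds for $\widetilde\mu_n$ and $\widetilde\mu_n^c$.
\end{enumerate}
\end{theorem}

Under transience, the slow rate $\sqrt{\log n}$ is thus a property of the model.
The estimator \eqref{eq:wls} attains the parametric bound there without knowledge
of the thinning probabilities or of the innovation law.

\section{Inference under the unit-root model}

Let $\widehat M_k$ be the residuals of the fit \eqref{eq:wls}. We use the
residual standard error of LI and \citet{Lu},
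\[
\widehat{\mathrm{se}}_n:=H_n^{-1}\Bigl(\sum_{k=1}^nw_k^2\widehat M_k^2\Bigr)^{1/2}.
\]
The appropriate critical value changes at the boundary. Since $H_n$ has exact
order $c_n$, the weights themselves identify that case. For $\gamma\in(0,1)$, let
$\widehat z_n$ be the $(1-\gamma)$-quantile of $|B_T|/\sqrt T$ if
$(\log n)^{3/2}<H_n<(\log n)^3$, and that of $|Z|$ otherwise. Put
\[
C_n:=[\widetilde\mu_n-\widehat z_n\widehat{\mathrm{se}}_n,\
\widetilde\mu_n+\widehat z_n\widehat{\mathrm{se}}_n],\qquad
\widetilde m_n:=1+\sum_{j=1}^{p-1}\widetilde\beta_{n,j}.
\]

\begin{coro}[Coverage in an unknown regime]\label{cor:interval}
The statistic $(\widetilde\mu_n-\mu)/\widehat{\mathrm{se}}_n$ converges in law to
$Z$ if $\delta\neq2$, and to $B_T/\sqrt T$ if $\delta=2$. In every regime, $C_n$
has length $\Op(c_n^{-1/2})$, and
\[
\PP(\mu\in C_n)\to1-\gamma,\qquad \PP(g\in C_n/\widetilde m_n)\to1-\gamma .
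\]
\end{coro}

\section{Conclusion}

State weighting gives a joint limit theory for primitive unit-root INAR($p$)
processes under a second moment. With positive thinning probabilities, it
estimates the innovation mean at the best possible rate in each regime, and with
the best possible variance under transience.

Several questions remain. We do not claim an optimal constant for
$\delta\leq2$, nor efficiency for $\varrho$ or $\beta$. The coverage statement is
pointwise in the parameters. The rule selecting the critical value separates
powers of $\log n$ and may need long samples; we have not studied its
finite-sample behavior.

\appendix
\numberwithin{equation}{section}

\section{Preliminary results}

The letter $C$ denotes a finite positive constant whose value may vary. The
\emph{bracket} of a martingale is its predictable quadratic variation. We use
four standard facts about square-integrable martingale difference arrays, which
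may be summed up to stopping times.
\begin{enumerate}
\item[(M1)] If the brackets at each time $t$ tend in probability to $t\Sigma$ and
the conditional Lindeberg condition holds, the partial sums converge to a Wiener
process with covariance $\Sigma$. The same conditions at a single time give
asymptotic normality at that time \citep[Theorem~VIII.3.33]{JS}.
\item[(M2)] If the terminal brackets are tight and the conditional Lindeberg
condition holds, the largest summand is $\op(1)$, and the sum of squares differs
from the bracket by $\op(1)$ \citep[Theorem~2.23]{HH}.
\item[(M3)] If the terminal bracket is $\op(1)$, so are the sum and the sum of
squares. This follows from Lenglart's inequality \citep[Lemma~I.3.30]{JS}.
\item[(M4)] Martingales started at zero with $C$-tight brackets are tight
\citep[Theorem~VI.4.13]{JS}. If adapted integrands and $L^2$-bounded martingale
integrators converge jointly in the Skorokhod topology, the stochastic integrals
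converge jointly with them \citep[Theorem~2.2]{KP}.
\end{enumerate}

Put $\kappa:=s^2/(2m)$ and $\theta:=\mu/\kappa=\delta/2$. With $\beta_0=1$, define
\[
Y_k:=1+\sum_{j=0}^{p-1}\beta_jX_{k-j},\qquad
h_k:=1+\frac{|\bV_k|^2}{Y_k},\qquad
\chi_k:=\frac{1+|\bV_k|}{Y_k}.
\]
These are functions of $\bX_k$. We write $y,h,\chi,\bV$ for their values and that
of $\bV_k$ at a state $x$. The model splits into a unit-root and a stable
recursion, as in \citet{BIP14}:
\[
Y_k=Y_{k-1}+\Delta_k,\qquad \bV_k=\Phi\bV_{k-1}+\be\Delta_k,\qquad
\Delta_k:=\mu+M_k .
\]
Since $\beta_j\geq\alpha_p>0$, we have $y\asymp1+|x|\asymp1/w$. Each coordinate of
$x$ equals $y/m+O(1+|\bV|)$. Consequently,
\begin{equation}
\chi\leq C,\qquad \chi^2\leq\frac{2h}y,\qquad
\Bigl|\frac{\sigma^2}{2\kappa y}-1\Bigr|+\Bigl|\frac{wy}m-1\Bigr|+|wx_1-1|
\leq C\chi\leq Chy^{-1/2}.
\label{eq:approx}
\end{equation}

Under $\PP_x$, write $\Delta:=\Delta_1=\eta+\varepsilon_1$. Here $\eta$ is a sum
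of at most $Cy$ independent centered Bernoulli variables, is independent of
$\varepsilon_1$, and has variance $v=v(x)$. Thus
$\E_x\eta^4\leq3v^2+v\leq Cvy$. For fixed $\zeta>0$ and $r\in\{3,4\}$,
\begin{equation}
\PP_x(\Delta<-\zeta y)\leq e^{-\zeta^2y/C},\qquad
\E_x\min\bigl(|\Delta/y|^2,|\Delta/y|^r\bigr)\leq Cy^{-r/2}.
\label{eq:increments}
\end{equation}
The first bound is Hoeffding's inequality. For the second, the minimum is at most
$2^r|\eta/y|^r+4\varepsilon_1^2/y^2$.

For a function $F$ of the state, let $\cG F(x):=\E_xF(\bX_1)-F(x)$. For a function
$f$ of $y$, let $\cA f:=\mu f'+\kappa yf''$, so that
\[
\cA y^b=\kappa b(\theta+b-1)y^{b-1},\qquad \cA\log y=(\mu-\kappa)/y .
\]
We also use the standardized variables
\[
\xi_k:=\frac{M_k}{\sqrt{2\kappa Y_{k-1}}},\qquad
R_k:=\frac{\bV_k}{\sqrt{2\kappa Y_k}},\qquad
\epsilon_k^R:=R_k-\Phi R_{k-1}-\be\xi_k .
\]

The first lemma contains the one-step estimates. Part (b) supplies a correction
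that absorbs the stable directions into the drift of a Lyapunov function.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] Let $b\in[-1,1]$ and $f\in C^3[1,\infty)$, with
$|f^{(j)}(y)|\leq Ky^{b-j}$ for $j=1,2,3$. Then
$|\cG f-\cA f|\leq CKhy^{b-3/2}$.
\item[(b)] For each $a\geq0$ there is a function $G_a$ with
$0\leq G_a\leq Cy^{1-a}$ and $\cG G_a\leq-hy^{-a}+Cy^{-a}$.
\item[(c)] $\E_x\{\log(Y_1/y)-\Delta/y\}^2\leq Cy^{-2}$.
\item[(d)] $\E_x|\epsilon_1^R|^2\leq Ch/y$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{\Delta<-\zeta y\}$ we have $1\leq Y_1\leq y$, so every quantity estimated
below is at most polynomial in $y$ (times $K$ in (a)). By \eqref{eq:increments},
this event contributes an exponentially small amount. We work on its complement,
with $\zeta=1/2$ except in (b).

(a) The remainder after the second-order Taylor expansion of $f(y+\Delta)$ is at
most $CKy^b\min(|\Delta/y|^2,|\Delta/y|^3)$. Apply \eqref{eq:increments}, together
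with $\E_x\Delta=\mu$ and $\E_x\Delta^2=2\kappa y+O(hy^{1/2})$.

(b) Let $\|z\|_*^2:=2\sum_{j\geq0}|\Phi^jz|^2$ and $G_a:=\|\bV\|_*^2y^{-a-1}$.
Since $\|\Phi z\|_*^2=\|z\|_*^2-2|z|^2$ and $|\bV|\leq Cy$,
\[
\E_x\|\bV_1\|_*^2\leq\|\bV\|_*^2-2|\bV|^2+Cy .
\]
Choose $\zeta$ so that $\{(1-\zeta)^{-a-1}-1\}\|z\|_*^2\leq|z|^2$ for all $z$.
The bound $Y_1\geq(1-\zeta)y$ then gives
$\cG G_a\leq-|\bV|^2y^{-a-1}+Cy^{-a}$.

(c) For $u\geq-1/2$, $\{\log(1+u)-u\}^2\leq C\min(u^2,u^4)$. Apply
\eqref{eq:increments}.

(d) We have
$\sqrt{2\kappa}\,\epsilon_1^R=\bV_1(Y_1^{-1/2}-y^{-1/2})+\be\mu y^{-1/2}$. The
squared norm of the first term is at most
$Cy^{-1}(|\bV|^2+\Delta^2)\min(1,\Delta^2/y^2)$. By \eqref{eq:increments} and
$\E_x\Delta^2\leq Cy$, its expectation is at most $Cy^{-1}(|\bV|^2/y+1)$.
\end{proof}

\section{Auxiliary weighted-sum estimates}

Let $S_n(a):=\sum_{k=0}^{n-1}h_kY_k^{-a}$. Let $r_n$ equal $1$, $\log n$ or
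$n^{1-\theta}$ according as $\theta>1$, $\theta=1$ or $\theta<1$. The next lemma
controls the remainders in all three regimes.

\begin{lemma}\label{lem:occupation}
For $a>\min(\theta,1)$ and $n\geq2$, $\E S_n(a)\leq Cr_n$. Moreover,
$\E S_n(0)\leq Cn$, and $\E S_n(a)=o(n)$ for every $a>0$.
\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem:step}(b) gives
\begin{equation}
\E S_n(a)\leq C+C\,\E\sum_{k<n}Y_k^{-a},\qquad a\geq0 .
\label{eq:removeh}
\end{equation}
This proves the claim for $a=0$. For the first claim, monotonicity allows us to
take $a=\min(\theta,1)+\gamma$ with $0<\gamma<1/2$, and $\gamma<|\theta-1|$ if
$\theta\neq1$. Choose
\[
(f,b):=
\begin{cases}
(-y^{-\gamma},\,-\gamma),&\theta>1,\\
(\log y+y^{-\gamma},\,0),&\theta=1,\\
(y^{1-\theta}-y^{1-\theta-\gamma},\,1-\theta),&\theta<1 .
\end{cases}
\]
In each case $\cA f$ is a positive multiple of $y^{-a}$, and
$y^{b-3/2}=o(y^{-a})$. By Lemma~\ref{lem:step}(a,b), for large $C_0$ the function
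$F:=f-C_0G_{3/2-b}$ satisfies $\cG F\geq y^{-a}/C$ outside a nonempty finite set
$\cK$.

If $\theta>1$, then $F<0$ and $F\to0$ at infinity. Otherwise $F\to\infty$. Hence,
with $F_0:=\max_{\cK}F$, the set $\cK':=\{F\leq F_0\}$ is finite and contains
$\cK$. The function $\bar F:=\max(F,F_0)$ satisfies $\cG\bar F\geq0$ on $\cK'$
and $\cG\bar F\geq\cG F$ elsewhere. Therefore
\[
\E\sum_{k<n}Y_k^{-a}\one\{\bX_k\notin\cK'\}
\leq C\{\E\bar F(\bX_n)-F_0\}\leq Cr_n ,
\]
by $F\leq f$, Jensen's inequality and $\E Y_n=Y_0+n\mu$.

For $x\in\cK'$, we have $\E_xY_j\to\infty$. So some $x'\notin\cK'$ is reached
from $x$ in some number $j$ of steps with positive probability. It follows that
\[
\sum_{k<n}\PP(\bX_k=x)\leq C\sum_{k<n+j}\PP(\bX_k=x')\leq Cr_n .
\]
With \eqref{eq:removeh}, this proves the first claim. The last claim follows from
$S_n(a)\leq K^{-a}S_n(0)+K^2S_n(2)$ for all $K\geq1$, and $r_n=o(n)$.
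\end{proof}

Below, $\omega$ denotes a deterministic bounded nonincreasing function that
vanishes at infinity. We shall use the elementary inequality
\begin{equation}
(a+b)^2\one\{|a+b|>K\}\leq4a^2\one\{|a|>K/2\}+4b^2\one\{|b|>K/2\}.
\label{eq:split}
\end{equation}
Applied to $M_1=\eta+(\varepsilon_1-\mu)$, it gives
\begin{equation}
\E(\xi_k^2\one\{|\xi_k|>K\}\mid\F_{k-1})\leq\omega(K).
\label{eq:ui}
\end{equation}
The following lemma shows that $(R_k)$ averages like a stable autoregression.

\begin{lemma}\label{lem:stable}
We have $\max_{k\leq n}|R_k|^2=\op(n)$ and, for $t\in[0,1]$,
\[
\frac1n\sum_{k\leq nt}R_{k-1}\Pto0,\qquad
\frac1n\sum_{k\leq nt}R_{k-1}R_{k-1}\tr\Pto t\Gamma .
\]
If random variables $0\leq u_{n,k}\leq C$ satisfy $\sum_{k<n}\E u_{n,k}=o(n)$,
then $\sum_{k<n}\E(h_ku_{n,k})=o(n)$. In particular,
$\sum_{k<n}\E(h_k\chi_k)=o(n)$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:step}(d) and~\ref{lem:occupation} give
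$\sum_{k\leq n}\E|\epsilon_k^R|^2=o(n)$. Put
$\bar R_k:=\Phi^kR_0+\sum_{j=1}^k\Phi^{k-j}\be\xi_j$. Since $\|\Phi^j\|$ decays
geometrically, $\sum_{k\leq n}\E|R_k-\bar R_k|^2=o(n)$. Also
$|\bar R_k|^2\leq C(1+\sum_{j\leq k}\lambda^{k-j}\xi_j^2)$ for some $\lambda<1$,
so $(|\bar R_k|^2)$ is uniformly integrable by \eqref{eq:ui}. These two facts
give the bound on the maximum. Since $h_k=1+2\kappa|R_k|^2$, they also give the
statement about $u_{n,k}$. That statement applies to $\chi_k$ because
$\sum_{k<n}\chi_k\leq CS_n(1/2)$.

Summing $R_k=\Phi R_{k-1}+\be\xi_k+\epsilon_k^R$ shows that
$(I-\Phi)\sum_{k\leq nt}R_{k-1}=\op(n)$. Next, sum the outer products of the same
recursion. By \eqref{eq:approx}, \eqref{eq:ui} and (M2),
$n^{-1}\sum_{k\leq nt}\xi_k^2\Pto t$. The martingale $\sum R_{k-1}\xi_k$ has
variance $O(n)$, and all terms containing $\epsilon_k^R$ sum to $\op(n)$ by
Cauchy--Schwarz. Thus $\Sigma_n:=n^{-1}\sum_{k\leq nt}R_{k-1}R_{k-1}\tr$ satisfies
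$\Sigma_n-\Phi\Sigma_n\Phi\tr\Pto t\be\be\tr$. The linear map on the left is
invertible and sends $t\Gamma$ to this limit.
\end{proof}

\section{Joint limit of the weighted design and scores}

\subsection{The autoregressive coordinates}

Define
\[
\cX_t^{(n)}:=\frac{Y_{\lfloor nt\rfloor}}{mn},\qquad
W_t^{(n)}:=\frac1{\sqrt n}\sum_{k\leq nt}\xi_k,\qquad
P_t^{(n)}:=\frac1{\sqrt n}\sum_{k\leq nt}R_{k-1}\xi_k .
\]

\begin{lemma}\label{lem:diffusion}
On $[0,1]$, $(\cX^{(n)},W^{(n)},P^{(n)})\D(\cX,W,P)$, where $(W,P)$ is a Wiener
process with covariance $\diag(1,\Gamma)$ and $\cX$ is the strong solution of
\eqref{eq:sde}. Moreover, if $0\leq u_{n,k}\leq C/Y_{k-1}$ and
$\sum_{k\leq n}u_{n,k}=\Op(c_n)$, then
\begin{equation}
\sum_{k=1}^n(h_{k-1}u_{n,k})^{1/2}=\op(\sqrt{nc_n}).
\label{eq:separation}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:approx} and Lemma~\ref{lem:stable}, the bracket of
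$(W^{(n)},P^{(n)})$ tends to $t\diag(1,\Gamma)$. The Lindeberg condition follows
from \eqref{eq:ui} and $\max_{k\leq n}|R_k|^2=\op(n)$. So (M1) applies.

The nonnegative submartingale $(Y_k)$ satisfies $\max_{k\leq n}Y_k=\Op(n)$. Since
$\sigma^2\leq Cy$, the brackets of the martingale parts of $\cX^{(n)}$ are
$C$-tight. Hence the triple is tight. We have
\[
\cX_t^{(n)}=\frac{Y_0+\mu\lfloor nt\rfloor}{mn}
+\frac sm\int_0^t\sqrt{\cX_{r-}^{(n)}}\,dW_r^{(n)},
\]
so every limit point satisfies \eqref{eq:sde}, by (M4). Because $W^{(n)}$ is
bounded in $L^2$, $W$ is a martingale, and hence a Wiener process, in the
filtration of the limiting triple. Pathwise uniqueness for \eqref{eq:sde}
\citep[Chapter~XI, \S1]{RY} identifies the limit.

To prove \eqref{eq:separation}, split the sum according to whether
$Y_{k-1}>n/\sqrt{c_n}$, and apply Cauchy--Schwarz to each part. The part above
this level is at most $\{CS_n(0)\sqrt{c_n}\}^{1/2}=\op(\sqrt{nc_n})$. Since
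$\cX_t>0$ almost surely for each $t>0$, we have
$\sum_{k<n}\PP(Y_k\leq n/\sqrt{c_n})=o(n)$. Lemma~\ref{lem:stable} then gives
$\sum_{k<n}h_k\one\{Y_k\leq n/\sqrt{c_n}\}=\op(n)$, which handles the other part.
\end{proof}

Lemma~\ref{lem:stable} also gives $\max_{k\leq n}|\bV_k|=\op(n)$, so
$X_{\lfloor nt\rfloor}/n-\cX_t^{(n)}\Pto0$ uniformly in $t$. In addition,
\begin{equation}
\frac{\log Y_n}{\log n}\Pto1,\qquad
\frac{\max_{k\leq n}\log Y_k}{\log n}\Pto1 .
\label{eq:logs}
\end{equation}

\subsection{The intercept score on its own time scale}

We index the intercept score by its bracket. The resulting independence is a
discrete form of the asymptotic Knight theorem of Pitman and Yor; see
\citet[Chapter~XIII, \S2]{RY}.

Call a martingale difference sequence $(d_k)$ an \emph{intercept score} if its
conditional variances $u_k:=\E(d_k^2\mid\F_{k-1})$ satisfy
\begin{equation}
u_k\leq\frac C{Y_{k-1}},\qquad
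A_n:=\sum_{k=1}^nu_k\to\infty\ \text{a.s.},\qquad
\E(d_k^2\one\{|d_k|>K\}\mid\F_{k-1})\leq\omega(K)u_k .
\label{eq:score}
\end{equation}

\begin{lemma}\label{lem:clock}
If $\phi\asymp1/y$, then $\phi(\bX_{k-1})M_k$ is an intercept score. For any
intercept score, the process
\[
B_t^{(n)}:=c_n^{-1/2}\sum_{k\geq1}d_k\one\{A_k\leq tc_n\},\qquad t\geq0,
\]
converges, jointly with the triple in Lemma~\ref{lem:diffusion}, to a standard
Wiener process $B$ independent of $(\cX,W,P)$.
\end{lemma}

\begin{proof}
The first condition in \eqref{eq:score} is clear. The third follows from
\eqref{eq:split}, $\E_x\eta^4\leq Cvy$ and $\E\varepsilon_1^2<\infty$. For the
second,
\[
A_{2n}-A_n\geq C^{-1}\sum_{n<k\leq2n}X_{k-p}\Big/\max_{k\leq2n}Y_k^2 .
\]
The right side converges in law to a strictly positive variable. The left side
tends to zero on $\{A_\infty<\infty\}$, so this event is null.

Now take any intercept score. As $(A_k)$ is predictable, has bounded increments
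and diverges, the bracket of $B^{(n)}$ tends to $t$. Its Lindeberg sum at level
$\zeta$ is at most $t\,\omega(\zeta\sqrt{c_n})$. Thus $B^{(n)}\D B$ by (M1).

A linear combination of values of $W^{(n)}$, $P^{(n)}$ and $B^{(n)}$, the last at
times not exceeding $t$, is a stopped martingale sum. It satisfies the Lindeberg
condition by \eqref{eq:split}. In its bracket, the cross term between
$(W^{(n)},P^{(n)})$ and $B^{(n)}$ is bounded by
\[
\frac C{\sqrt{nc_n}}\sum_{k=1}^n\bigl(h_{k-1}u_k\one\{A_k\leq tc_n\}\bigr)^{1/2},
\]
which is $\op(1)$ by \eqref{eq:separation}. By (M1) and the Cram\'er--Wold device,
$B$ and $(W,P)$ are independent in the limit. Finally, $\cX$ is a function of $W$.
\end{proof}

Since $d_k=0$ almost surely on $\{u_k=0\}$,
\begin{equation}
c_n^{-1/2}\sum_{j\leq k}d_j=B^{(n)}_{A_k/c_n},\qquad k\geq0 .
\label{eq:timechange}
\end{equation}
It remains to find the limit of $A_n/c_n$. In the rest of this section, all
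limits hold jointly with those of Lemmas~\ref{lem:diffusion}
and~\ref{lem:clock}.

\subsection{The transient and boundary regimes}

Put $N_n^0:=\sum_{k=1}^nM_k/Y_{k-1}$ and $J_n:=\sum_{k=1}^n1/Y_{k-1}$.

\begin{lemma}\label{lem:log}
If $\delta\geq2$, then
$(N_n^0/\sqrt{c_n},\,2\kappa J_n/c_n)\D(B_\Theta,\Theta)$, where
$\Theta=2\kappa/(\mu-\kappa)$ for $\delta>2$ and $\Theta=T$ for $\delta=2$.
\end{lemma}

\begin{proof}
Take $d_k=M_k/Y_{k-1}$. By \eqref{eq:approx} and Lemma~\ref{lem:occupation},
\[
A_n=2\kappa J_n+O(S_n(3/2))=2\kappa J_n+\op(c_n).
\]
In view of \eqref{eq:timechange}, it suffices to show that $A_n/c_n\D\Theta$
jointly with the other processes. Lemma~\ref{lem:step}(a,c) gives
\begin{equation}
\log\frac{Y_k}{Y_{k-1}}=d_k+\frac{\mu-\kappa}{Y_{k-1}}+\rho_k+\rho_k',
\label{eq:logstep}
\end{equation}
where $|\rho_k|\leq Ch_{k-1}Y_{k-1}^{-3/2}$ and $\rho_k'$ is a martingale
difference with conditional variance at most $CY_{k-1}^{-2}$.

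\emph{Transience.} Here $\E S_\infty(3/2)<\infty$, so $\sum\rho_k$ and
$\sum\rho_k'$ converge almost surely. Since $A_n\to\infty$ and $A_n\leq CJ_n$, the
martingale strong law gives $N_n^0=o(J_n)$. Summing \eqref{eq:logstep} yields
$\log Y_n/J_n\to\mu-\kappa$. Now use \eqref{eq:logs}.

\emph{Boundary.} Here $\mu=\kappa$. Let $\lambda:=\log n$, with $n$ so large that
$\lambda\geq Y_0$, and set
\[
\widehat N_k:=\sum_{i=1}^k\one\{Y_{i-1}>\lambda\}\log\frac{Y_i}{Y_{i-1}} .
\]
By \eqref{eq:logstep},
\[
\widehat N_k-N_k^0
=\sum_{i\leq k}\one\{Y_{i-1}>\lambda\}\rho_i
+\sum_{i\leq k}\one\{Y_{i-1}>\lambda\}\rho_i'
-\sum_{i\leq k}\one\{Y_{i-1}\leq\lambda\}d_i .
\]
For $k\leq n$, the first sum is bounded in absolute value by
$C\lambda^{-1/4}S_n(5/4)$. The other two are martingales with brackets at most
$CS_n(2)$ and $C\lambda^{1/2}S_n(3/2)$. Lemma~\ref{lem:occupation} and Doob's
inequality give $\max_{k\leq n}|\widehat N_k-N_k^0|=\Op(\lambda^{3/4})$.

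Let $Y_n^*$ be the largest of $\lambda$ and the values $Y_{j+1}$ with $j<n$ and
$Y_j\leq\lambda$. Bounding the maximum by a sum gives
\[
\E Y_n^*\leq\lambda+(\lambda+\mu)\lambda^2\,\E S_n(2)=O(\lambda^4),
\]
so $\log Y_n^*=\op(\lambda)$. We claim that
\begin{equation}
\Bigl|\log Y_k-\bigl(\widehat N_k-\min_{0\leq j\leq k}\widehat N_j\bigr)\Bigr|
\leq\log Y_n^*,\qquad k\leq n .
\label{eq:reflection}
\end{equation}
Each increment of $\log\max(Y_i,\lambda)$ is at least the corresponding increment
of $\widehat N_i$. Hence
$\widehat N_k-\min_{j\leq k}\widehat N_j\leq\log Y_k+\log\lambda$. For the other
direction, let $j\leq k$ be the last index with $Y_j\leq\lambda$. Either $j=k$,
or $\log Y_k=\log Y_{j+1}+\widehat N_k-\widehat N_{j+1}$. This proves
\eqref{eq:reflection}.

For a path $f$, write $\mathsf M_t(f):=\sup_{0\leq r\leq r'\leq t}(f_{r'}-f_r)$.
Combining \eqref{eq:logs}, \eqref{eq:timechange} and \eqref{eq:reflection} gives
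\[
\mathsf M_{A_n/c_n}(B^{(n)})\Pto1 .
\]
Take any joint subsequential limit, in which $A_n/c_n$ has a limit
$\Theta\in[0,\infty]$. Since $\mathsf M_t(B)\to\infty$, $\Theta$ is finite, and
continuity gives $\mathsf M_\Theta(B)=1$. We have $\mathsf M_t(B)<1$ for $t<T$.
By the strong Markov property, almost surely $\mathsf M_t(B)>1$ for all $t>T$.
Hence $\Theta=T$.
\end{proof}

\subsection{The recurrent regime}

For $\theta<1$, the occupation measure of $(\cX_t)_{t\leq1}$ has density
$\theta z^{\theta-1}L^z$, where $z\mapsto L^z$ is continuous with compact support
in $[0,\infty)$ and $L^0=L$; see \citet{DRVY}. The substitution $z=\zeta u/m$ and
the identity $\int_0^\infty\theta u^{\theta-1}(1+u)^{-1-\theta}du=1$ give, almost
surely as $\zeta\downarrow0$,
\begin{equation}
\Lambda_\zeta(\cX):=\mu(1-\theta)\int_0^1\frac{\zeta\,dt}{(m\cX_t+\zeta)^{1+\theta}}
\longrightarrow\mu(1-\theta)m^{-\theta}L .
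\label{eq:localtime}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{Recurrence and integrability.} Fix $a\in(\theta,1)$. Then $\cA y^{1-a}$ is a
negative multiple of $y^{-a}$. By Lemma~\ref{lem:step}(a,b), for large $C_0$ the
function $F:=y^{1-a}+C_0G_{a+1/2}$ satisfies
\begin{equation}
\cG F\leq-y^{-a}/C+C\one_{\cK}
\label{eq:foster}
\end{equation}
for a finite set $\cK$. Stopped on entering $\cK$, $F(\bX_k)$ is a nonnegative
supermartingale. On the event that $\cK$ is never entered, $(Y_k)$ would therefore
be bounded while $\sum Y_k^{-a}<\infty$, which is impossible. So $\cK$ is visited
infinitely often from every starting point.

Since $\mu<\kappa<1$, we have $\PP(\varepsilon_1=0)>0$. All $\alpha_i$ are below
one, so every state leads to $0$ in $p$ steps with positive probability. Hence
$0$ is visited infinitely often. Let $\pi_0(x)$ be the expected number of visits
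to $x$ in one cycle from $0$. This is an invariant measure, finite on finite
sets. Summing \eqref{eq:foster} over a cycle gives $\pi_0(y^{-a})<\infty$. Doing
the same with Lemma~\ref{lem:step}(b) gives
\[
\pi_0(hy^{-a})<\infty\qquad\text{for all }a>\theta .
\]
In particular, every function of order $O(1/y)$ is integrable.

Let $K_n$ count the visits to $0$ before time $n$. Then
$K_n\leq S_n(1)=\Op(c_n)$. The strong law for i.i.d.\ cycles gives, for
$\pi_0$-integrable $\phi$,
\begin{equation}
\sum_{k<n}\phi(\bX_k)=\pi_0(\phi)K_n+\op(c_n).
\label{eq:ratio}
\end{equation}

\emph{One additive functional.} Put $\phi_0:=\cG y^{1-\theta}$. Since
$\cA y^{1-\theta}=0$, Lemma~\ref{lem:step}(a) gives
$|\phi_0|\leq Chy^{-\theta-1/2}$. Thus $\phi_0$ is integrable and
$\E\sum_{k<n}|\phi_0(\bX_k)|\leq Cc_n$.

For $1/n\leq\zeta\leq1$, let $f(y):=(y+\zeta n)^{1-\theta}$. The constants below
depend on neither $\zeta$ nor $n$. Direct calculation gives
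$\cA f=\mu(1-\theta)\zeta n(y+\zeta n)^{-1-\theta}\geq0$, so
\[
c_n^{-1}\sum_{k<n}\cA f(Y_k)=\Lambda_\zeta(\cX^{(n)}).
\]
Lemma~\ref{lem:step}(a) applies with $b=1-3\theta/4$ and
$K=C(\zeta n)^{-\theta/4}$. Since $3/2-b>\theta$, Lemma~\ref{lem:occupation} gives
\begin{equation}
\E\sum_{k<n}|\cG f-\cA f|(\bX_k)\leq C(\zeta n)^{-\theta/4}c_n .
\label{eq:smooth}
\end{equation}
Also $\E\sum_{k<n}\cG f(\bX_k)\leq\E f(Y_n)\leq Cc_n$. Together with $\cA f\geq0$
and \eqref{eq:smooth}, this shows that $\E\sum_{k<n}|\cG f(\bX_k)|\leq Cc_n$.

The process $\Pi_k:=f(Y_k)-Y_k^{1-\theta}$ takes values in
$[0,\zeta^{1-\theta}c_n]$ and has one-step drift $(\cG f-\phi_0)(\bX_k)$. The
variance of its martingale part at time $n$ is at most
\[
\E\sum_{k<n}(\Pi_{k+1}-\Pi_k)^2
=\E\Pi_n^2-\Pi_0^2-2\E\sum_{k<n}\Pi_k(\cG f-\phi_0)(\bX_k)
\leq C\zeta^{1-\theta}c_n^2 .
\]
Its accumulated drift therefore has $L^1$ norm at most
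$C\zeta^{(1-\theta)/2}c_n$. With \eqref{eq:smooth}, we obtain
\[
\limsup_{n\to\infty}
\E\Bigl|c_n^{-1}\sum_{k<n}\phi_0(\bX_k)-\Lambda_\zeta(\cX^{(n)})\Bigr|
\leq C\zeta^{(1-\theta)/2}.
\]
The functional $\Lambda_\zeta$ is continuous. Letting $n\to\infty$ and then
$\zeta\downarrow0$, and using \eqref{eq:localtime}, gives
\[
c_n^{-1}\sum_{k<n}\phi_0(\bX_k)\D\mu(1-\theta)m^{-\theta}L,
\]
jointly with the limits in Lemmas~\ref{lem:diffusion} and~\ref{lem:clock}. As
$L>0$, \eqref{eq:ratio} forces $\pi_0(\phi_0)>0$. The proposition now follows from
\eqref{eq:ratio}, jointly for finitely many $\phi$, with
\begin{equation}
\pi:=\frac{\mu(1-\theta)}{m^\theta\,\pi_0(\phi_0)}\,\pi_0 .
\label{eq:pi}
\end{equation}
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:constrained}}

\begin{proof}
Put $N_n:=\sum_{k\leq n}w_kM_k$, and let $Q_n$ be its bracket. We first show that
\begin{equation}
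\Bigl(\frac{N_n}{\sqrt{c_n}},\frac{H_n}{c_n},\frac{Q_n}{c_n}\Bigr)\D(N,H,Q):=
\begin{cases}
\bigl(mB_\Theta,\ m\Theta/(2\kappa),\ m^2\Theta\bigr),&\delta\geq2,\\[1mm]
\bigl(B_{\pi(w^2\sigma^2)L},\ \pi(w)L,\ \pi(w^2\sigma^2)L\bigr),&\delta<2,
\end{cases}
\label{eq:NHQ}
\end{equation}
jointly with Lemma~\ref{lem:diffusion}, where $B$ is independent of $(\cX,W,P)$.
For $\delta<2$, apply Proposition~\ref{prop:local}, Lemma~\ref{lem:clock} and
\eqref{eq:timechange} with $d_k=w_kM_k$. For $\delta\geq2$, \eqref{eq:approx}
shows that $H_n-mJ_n$ and $Q_n-2\kappa m^2J_n$ are $O(S_n(3/2))=\op(c_n)$. The
bracket of $N_n-mN_n^0$ is $O(S_n(2))=\op(c_n)$. Lemma~\ref{lem:log} and (M3) then
give \eqref{eq:NHQ}.

Let $z_k:=(X_{k-1},-\bV_{k-1}\tr,1)\tr$ and
$\mathsf D_n:=\diag(n^{-1},n^{-1/2}I_{p-1},c_n^{-1/2})$. We claim that, jointly,
\begin{equation}
\mathsf D_n\sum_{k\leq n}w_kz_kz_k\tr\,\mathsf D_n
\D\diag\Bigl(\int_0^1\cX_t\,dt,\ s^2\Gamma,\ H\Bigr),\qquad
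\mathsf D_n\sum_{k\leq n}w_kz_kM_k\D
\begin{pmatrix}m\cX_1-\mu\\-s^2P_1\\N\end{pmatrix}.
\label{eq:design}
\end{equation}
By \eqref{eq:approx} and Lemma~\ref{lem:stable}, the first two diagonal blocks
satisfy
\[
\sum w_kX_{k-1}^2=\sum X_{k-1}+\op(n^2),\qquad
\sum w_k\bV_{k-1}\bV_{k-1}\tr=s^2\sum R_{k-1}R_{k-1}\tr+\op(n).
\]
For the off-diagonal blocks, $\sum w_kX_{k-1}=O(n)$, and
\begin{align*}
\sum w_kX_{k-1}\bV_{k-1}&=\sum\bV_{k-1}+O(S_n(0))=\Op(n),\\
\sum w_k|\bV_{k-1}|&\leq C\sum(h_{k-1}w_k)^{1/2}=\op(\sqrt{nc_n}).
\end{align*}
The first line uses telescoping, and the second uses \eqref{eq:separation} and
\eqref{eq:NHQ}. All three blocks vanish after normalization.

For the scores, the martingale $\sum(w_kX_{k-1}-1)M_k$ has variance at most
$C\E S_n(0)=O(n)$, and $\sum M_k=Y_n-Y_0-n\mu$. The martingale
$\sum(w_k\bV_{k-1}M_k-s^2R_{k-1}\xi_k)$ has variance at most
$C\sum_{k<n}\E(h_k\chi_k^2)=o(n)$. This proves \eqref{eq:design}.

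The limiting matrix is almost surely positive definite. The normal equations
therefore give uniqueness with probability tending to one, and the limit
$(\Psi,-\Gamma^{-1}P_1,N/H)$. Here $-\Gamma^{-1}P_1\sim\mathcal N(0,\Gamma^{-1})$.
For $\delta>2$, $N/H$ is normal with variance
$2\kappa(\mu-\kappa)=\sigma_\mu^2(1-2/\delta)$. For $\delta=2$, it equals
$2\mu B_T/T$. For $\delta<2$, $Z:=N/\sqrt Q$ is standard normal given
$(\cX,W,P)$. This proves Theorem~\ref{thm:main}.

The constrained normal equations are obtained by deleting the first row and
column of the design and the first score coordinate. The limiting design is block
diagonal, so the two normalized solutions differ by $\op(1)$. This proves
Theorem~\ref{thm:constrained}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

In this section all $\alpha_i$ are positive, so $v(x)\asymp|x|$. Expectations are
taken under $q_0$. Regularity gives $\E\psi_t(\varepsilon_1)=0$ and
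$\E\{\varepsilon_1\psi_t(\varepsilon_1)\}=1$; at $t=0$ this follows by dominated
convergence. In particular, $\Var(\varepsilon_1)>0$ and $\sigma^2\asymp y$. Define
\[
D_{k,t}:=\E\{\psi_t(\varepsilon_k)\mid\F_k\},\qquad I_t(x):=\E_xD_{1,t}^2 .
\]
The transition probabilities are linear in the innovation law. Hence the
likelihood ratio of the sample under $q_t$ against $q_0$ is exactly
$\prod_{k\leq n}(1+tD_{k,t})$. Since $\E_x(D_{1,t}M_1)=1$,
\begin{equation}
\E_x\bigl(D_{1,t}-M_1/\sigma^2(x)\bigr)^2=I_t(x)-1/\sigma^2(x).
\label{eq:projection}
\end{equation}
The next lemma shows that, at large states, the linear score $M_1/\sigma^2$
carries almost all the information.

\begin{lemma}\label{lem:fisher}
As $|x|\to\infty$, $\sigma^2(x)I_t(x)\to1$ uniformly in $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:projection}, it suffices to prove $vI_t\leq1+o(1)$. Let $b$ be the
mass function of the thinning sum at $x$, with mean $\nu$ and variance $v$. For an
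integer $z$, put $u:=(z-\nu)/\sqrt v$. We use two classical facts: the law of a
sum of independent Bernoulli variables is log-concave, and each of its modes is
within distance one of its mean \citep{Dar}.

\emph{Ratios of neighboring probabilities.} The tilted law proportional to
$b(z)e^{\lambda z}$ is again that of a Bernoulli sum. Its mean $\nu(\lambda)$
satisfies $\nu'(0)=v$ and $|\nu''|\leq\nu'$. For $|\lambda|\leq1$, therefore,
$\nu'(\lambda)\geq v/e$ and $\nu(\lambda)=\nu+v\lambda+O(v\lambda^2)$.

Let $v$ be large and $|u|\leq2v^{1/4}$. Both endpoints of the support of $b$ are
at distance at least $v$ from $\nu$, so $\lambda_z:=\log\{b(z-1)/b(z)\}$ is
finite. Under the tilt $\lambda_z$, the points $z-1$ and $z$ have equal mass and
are thus modes. Hence $|\nu(\lambda_z)-z|\leq1$. Monotonicity of $\nu(\cdot)$
gives $|\lambda_z|\leq1$, and then $|\lambda_z|\leq e(|z-\nu|+1)/v$. It follows
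that
\[
\lambda_z=u/\sqrt v+O\{(1+u^2)/v\}.
\]
Now let $|u|\leq v^{1/4}$, and let $0\leq j\leq\sqrt v$ be an integer. Summing
over $z,z-1,\dots,z-j+1$ gives
\[
\log\frac{b(z-j)}{b(z)}=\frac{ju}{\sqrt v}+O\Bigl(\frac{j^2+j(1+u^2)}v\Bigr).
\]
The remainder is bounded on this range. Exponentiating, we obtain
\begin{equation}
\frac{b(z-j)}{b(z)}=1+\frac{ju}{\sqrt v}+O\Bigl(\frac{j^2e^{2|u|}}v\Bigr),
\qquad \frac{b(z-j)}{b(z)}\geq\frac{e^{-|u|}}C .
\label{eq:shift}
\end{equation}

\emph{The conditional score.} Let $U:=(X_1-\nu)/\sqrt v=(\eta+\varepsilon_1)/\sqrt v$
and $E:=\{\varepsilon_1\leq\sqrt v,\ |U|\leq v^{1/4}\}$. For $|u|\leq v^{1/4}$,
\[
\E_x\{\psi_t(\varepsilon_1)\mid X_1=z,E\}
=\frac{\sum_{j\leq\sqrt v}q_0(j)\psi_t(j)\,b(z-j)/b(z)}
{\sum_{j\leq\sqrt v}q_0(j)\,b(z-j)/b(z)} .
\]
By Cauchy--Schwarz, $\E\{\varepsilon_1^2\bar\psi(\varepsilon_1)\}<\infty$. Hence,
uniformly in $t$,
\[
\sum_{j\leq\sqrt v}q_0(j)\psi_t(j)=O(v^{-1}),\qquad
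\sum_{j\leq\sqrt v}jq_0(j)\psi_t(j)=1+O(v^{-1/2}).
\]
By \eqref{eq:shift}, the numerator is $u/\sqrt v+O(e^{2|u|}/v)$. The denominator
is $1+O(e^{2|u|}/\sqrt v)$ and is at least $e^{-|u|}/C$. The quotient is therefore
$u/\sqrt v+O(e^{4|u|}/v)$.

Conditioning on $\one_E$ in addition to $X_1$ cannot decrease the second moment
of a conditional expectation. Thus
\[
vI_t(x)\leq\E_x\bigl\{(|U|+Ce^{4|U|}/\sqrt v)^2\one_E\bigr\}
+v\,\E_x\{\bar\psi(\varepsilon_1)^2\one_{E^c}\}.
\]
On $E$, $|U|\leq|\eta|/\sqrt v+1$, so Hoeffding's inequality gives
$\E_x(e^{8|U|}\one_E)\leq C$. Since $\E_xU^2\to1$, the first term is at most
$1+o(1)$. By independence of $\eta$ and $\varepsilon_1$, the second is at most
\[
\E\bigl[\varepsilon_1^2\bar\psi(\varepsilon_1)^2\one\{\varepsilon_1>\sqrt v\}\bigr]
+Cv\,\PP_x(|\eta|>v^{3/4}-\sqrt v),
\]
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
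(i) Write $D_k:=D_{k,0}$. By \eqref{eq:projection} and Lemma~\ref{lem:fisher},
\begin{equation}
I_0\asymp1/y,\qquad
\sup_t\E_x(D_{1,t}-M_1/\sigma^2)^2=o(1/y)\quad\text{as }|x|\to\infty .
\label{eq:closeness}
\end{equation}
We check that $(D_k)$ is an intercept score. By Lemma~\ref{lem:clock},
$M_k/\sigma^2(\bX_{k-1})$ is one, and its conditional variances are comparable to
those of $D_k$. This gives the first two conditions in \eqref{eq:score}. By
\eqref{eq:split} and \eqref{eq:closeness}, the ratio
$\E_x(D_1^2\one\{|D_1|>K\})/I_0(x)$ is at most $4\omega(K/2)+o(1)$ as
$|x|\to\infty$, uniformly in $K$. For each fixed $x$, it tends to zero as
$K\to\infty$. This gives the third condition.

Set $\cU_n:=c_n^{-1/2}\sum_{k\leq n}D_k$ and
$\cI_n:=c_n^{-1}\sum_{k<n}I_0(\bX_k)$. For $\delta<2$,
Proposition~\ref{prop:local} and Lemma~\ref{lem:clock} give convergence to
$\cI=\pi(I_0)L$ and $\cU=\sqrt{\cI}\,Z$.

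For $\delta\geq2$, \eqref{eq:approx} and \eqref{eq:closeness} show that, for every
$\zeta>0$,
\[
\E_x\Bigl(D_1-\frac{M_1}{2\kappa y}\Bigr)^2+\Bigl|I_0(x)-\frac1{2\kappa y}\Bigr|
\leq\frac\zeta y+C_\zeta hy^{-3/2}.
\]
Since $J_n=\Op(c_n)$ and $S_n(3/2)=\op(c_n)$, (M3) yields
\[
\cU_n=\frac{N_n^0}{2\kappa\sqrt{c_n}}+\op(1),\qquad
\cI_n=\frac{J_n}{2\kappa c_n}+\op(1).
\]
By Lemma~\ref{lem:log}, the limit is
$(\cU,\cI)=(B_\Theta/(2\kappa),\Theta/(4\kappa^2))$. The proof of
Theorem~\ref{thm:main} gives
\[
\sqrt{c_n}(\widetilde\mu_n-\mu)=\sqrt{c_n}\,N_n^0/J_n+\op(1)=\cU_n/\cI_n+\op(1).
\]

We now expand the likelihood, in any regime. As $t\to0$,
$\sup_xy\,\E_x(D_{1,t}-D_1)^2\to0$. This follows from \eqref{eq:closeness} for
large $x$, and from $\E(\psi_t-\psi_0)^2(\varepsilon_1)\to0$ on finite sets. With
$t_n:=\tau/\sqrt{c_n}$ and $J_n=\Op(c_n)$, the bracket of
$t_n\sum_{k\leq n}(D_{k,t_n}-D_k)$ is thus $\op(1)$. By (M2) and (M3),
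\[
\sum_{k\leq n}t_nD_{k,t_n}=\tau\cU_n+\op(1),\qquad
\sum_{k\leq n}t_n^2D_{k,t_n}^2=\tau^2\cI_n+\op(1),\qquad
\max_{k\leq n}|t_nD_{k,t_n}|\Pto0 .
\]
A Taylor expansion of $\sum\log(1+t_nD_{k,t_n})$ gives the stated formula.

The limiting likelihood ratio $\exp(\tau\cU-\tau^2\cI/2)$ is positive. For
$\delta\neq2$, it has mean one because $\cU$ is $\mathcal N(0,\cI)$ given $\cI$.
For $\delta=2$, Girsanov's theorem identifies its mean as the probability that
$T<\infty$ when $B$ has drift $\tau/(2\kappa)$. That probability is one, since
some increment $B_{j+1}-B_j$ exceeds one almost surely. Le Cam's first lemma gives
mutual contiguity.

(ii) Tightness follows from Theorem~\ref{thm:main} and contiguity. Let
$E_n:=\{\sqrt{c_n}|\widehat\mu_n-\mu|\geq|\tau|/2\}$. On $E_n^c$, we have
$\sqrt{c_n}|\widehat\mu_n-\mu_{n,\tau}|\geq|\tau|/2$. The two error probabilities
thus sum to at least
\[
\PP_{n,0}(E_n)+\PP_{n,\tau}(E_n^c)
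\geq\E_{n,0}\min\Bigl(1,\frac{d\PP_{n,\tau}}{d\PP_{n,0}}\Bigr).
\]
Part (i) gives the limit of the right side.

(iii) Here $\cI=1/\{2\kappa(\mu-\kappa)\}$ is constant and
$\cU\sim\mathcal N(0,\cI)$, so the experiments are locally asymptotically normal.
For such experiments, the H\'ajek--Le Cam minimax theorem
\citep[Theorem~3.11.5]{VW} bounds the displayed risk from below by
$\E\,l(|Z|/\sqrt{\cI})=\E\,l(|\Upsilon|)$. By Le Cam's third lemma,
$\cU_n\D\mathcal N(\tau\cI,\cI)$ under $\PP_{n,\tau}$. By (i) and contiguity,
$\sqrt{c_n}(\widetilde\mu_n-\mu_{n,\tau})\D\Upsilon$ under $\PP_{n,\tau}$ for every
$\tau$, which gives equality. Theorem~\ref{thm:constrained} and contiguity extend
this to $\widetilde\mu_n^c$.
\end{proof}

\section{Proof of Corollary~\ref{cor:interval}}

\begin{proof}
By (M2), $\sum w_k^2M_k^2=Q_n+\op(c_n)$. The sum $\sum w_k(\widehat M_k-M_k)^2$ is
the quadratic form of the normalized design in \eqref{eq:design}, evaluated at
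the normalized estimation error. It is therefore $\Op(1)$. Since $w_k\leq1/\ell$,
Cauchy--Schwarz gives $\sum w_k^2\widehat M_k^2=Q_n+\op(c_n)$. By \eqref{eq:NHQ},
the studentized statistic converges to $N/\sqrt Q$, which is the stated limit, and
$\sqrt{c_n}\,\widehat{\mathrm{se}}_n\D\sqrt Q/H$.

Since $0<H<\infty$ almost surely, the probability of
$(\log n)^{3/2}<H_n<(\log n)^3$ tends to one if $\delta=2$ and to zero otherwise.
The correct quantile is thus selected with probability tending to one.

The boundary limit has no atoms. Indeed, $B-\min B$ is a reflected Wiener process,
and its local time at $T$, which equals $1-B_T$, is exponential. By Williams'
decomposition \citep[Chapters~VI and~VII]{RY}, the time from its last zero before
$T$ until $T$ is independent of the earlier path, which determines $B_T$. This
time is distributed as a three-dimensional Bessel hitting time and so has no
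atoms. Coverage for $\mu$ follows.

Finally, for $\widetilde m_n\neq0$, $g\in C_n/\widetilde m_n$ if and only if
$\mu\widetilde m_n/m\in C_n$. Since
$\mu\widetilde m_n/m-\mu=\Op(n^{-1/2})=\op(\widehat{\mathrm{se}}_n)$, the limiting
coverage for $g$ is the same.
\end{proof}

\end{document}
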